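\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\dk}{\dim_{\mathrm{k}}}
\newcommand{\spn}[1]{\mathrm{k}\langle #1\rangle}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Kneser type dimension estimates by a maximal rank argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ and $B$ be finite sets of nonzero elements in a division ring, the
elements of $A$ commuting with one another. Lecouvey's linear Kneser--Diderrich
theorem bounds from below the dimension of the span of $AB$. We prove it by
applying the rank formula to a single map $(x,y)\mapsto xb+ay$, with no Dyson
transform and no induction. The proof shows that the bound already holds for
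the span of two translates $Ab$ and $aB$. We also correct the version with
several factors and give a short account of the companion Pl\"unnecke estimate.
\end{abstract}

\section{Introduction}

Two basic results control the size of the product of finite nonempty subsets
$A$ and $B$ of an abelian group. Pl\"unnecke's theorem gives an upper bound for
$|B^n|$ when $|AB|$ is small. Kneser's theorem gives the lower bound
\[
|AB|\geq |A|+|B|-|H|,
\]
where $H$ is the stabilizer of $AB$. Diderrich \cite{Di} extended the latter to
arbitrary groups when the elements of one factor commute pairwise.

In the linear analogues of these results, the group is replaced by a division
ring $K$ with a central subfield $\kk$, and the cardinality of a set $X$ by the
dimension $\dk(X)$ of its span $\spn{X}$. Hou, Leung and Xiang \cite{HLX}
obtained a Kneser theorem for commutative $K$. Lecouvey \cite{Le} then
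linearized the theorems of Pl\"unnecke and Diderrich. Our subject is the second
of these results, \cite[Theorem 5.1(1)]{Le}, which has the longest proof in
that paper.

\begin{theorem}[Lecouvey]\label{main}
Suppose that $\kk$ is infinite and that the elements of $K$ which are algebraic
over $\kk$ are separable. Let $A,B\subseteq K\setminus\{0\}$ be finite and
nonempty, the elements of $A$ commuting pairwise. If
\[
\dk(AB)<\dk(A)+\dk(B)-1,
\]
then $h\,\spn{AB}\subseteq\spn{AB}$ for some $h\in K\setminus\kk$.
\end{theorem}

The proof in \cite{Le} follows that of \cite{HLX}, as do the later versions for
algebras by Mirandola and Z\'emor \cite{MZ} and by Beck and Lecouvey
\cite{BL1}. It has two stages. An induction on the Dyson transform first
attaches to each nonzero $a\in\spn{A}$ a subspace of $\spn{AB}$ and a field
stabilizing it. A Vandermonde and pigeonhole argument then finds enough of
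these subspaces with a common field to span $\spn{AB}$. For commutative $K$,
Bachoc, Serra and Z\'emor \cite{BSZ} have a different and considerably longer
proof, which does not require separability.

Our proof works with one subspace only. We choose $a\in\spn{A}$ and
$b\in\spn{B}$ so that
\[
V=\spn{A}\,b+a\,\spn{B}
\]
has maximal dimension. The relations between the two summands have the form
$(za)b=a(zb)$, and a one-line identity shows that each such $z$ stabilizes $V$.
If $a$ avoids finitely many proper subspaces, $z$ stabilizes all of $\spn{AB}$,
and the theorem follows.

Two elementary facts are used, and both are proved below. One is a lemma of
Flanders \cite{Fl} on linear maps of maximal rank. The other is the finiteness
of the set of possible stabilizers, whose use in this problem we take from
\cite{HLX,Le}. The space $V$ is also familiar, as a tangent space to the set of
products. For the coordinatewise product on $\mathbb{C}^m$, its generic
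dimension is given by a theorem of Bernstein \cite{Be}, proved by tropical
geometry and again in \cite{ADT} by Dilworth truncations. We do not know of an
earlier derivation of a Kneser type theorem from Flanders' lemma.

Section 2 contains the notation and the two lemmas. Section 3 treats the
Pl\"unnecke estimate of \cite{Le}. The argument there is Petridis's in a
condensed form, and nothing else depends on it. In Section 4 we prove Theorem
\ref{main} in a sharper form. We then turn to the assertion on $n$ factors,
\cite[Theorem 5.1(2)]{Le}. We prove it when the union of the first $n-1$
factors is commutative, and show that it is false if these factors are only
assumed commutative one by one.

\section{The division ring setting}

\subsection{Spans and stabilizers}

Throughout, $K$ is a division ring, $\kk$ is a subfield of its center and
$K^*=K\setminus\{0\}$. Subspaces and linear maps are taken over $\kk$. For
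$X,Y\subseteq K$, we put $XY=\{xy\mid x\in X,\ y\in Y\}$.

A set $A\subseteq K$ is \emph{commutative} if its elements commute pairwise.
The division ring $\D(A)$ generated by $\kk$ and $A$ is then a field, namely
the field of fractions of $\kk[A]$.

The left stabilizer of a nonzero finite-dimensional subspace $V$ of $K$ is
\[
H_l(V)=\{h\in K\mid hV\subseteq V\}.
\]
This is a $\kk$-algebra without zero divisors. It is finite-dimensional, since
$h\mapsto hv$ embeds it in $V$ for any nonzero $v\in V$. Hence it is a division
ring. We call $V$ \emph{left periodic} if $H_l(V)\neq\kk$, and define
\emph{right periodic} symmetrically.

\subsection{Two elementary lemmas}

\begin{lemma}\label{finite}
Let $L$ be a finitely generated field extension of $\kk$ whose algebraic
elements are separable. Then $L$ contains only finitely many finite extensions
of $\kk$.
\end{lemma}

\begin{proof}
They all lie in the field $F$ of elements of $L$ algebraic over $\kk$. A
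transcendence basis $y=(y_1,\ldots,y_s)$ of $L$ over $\kk$ remains
algebraically independent over $F$. By clearing denominators and comparing
coefficients, elements of $F$ linearly independent over $\kk$ therefore remain
so over $\kk(y)$. Thus $[F:\kk]\leq[L:\kk(y)]<\infty$. Being finite and
separable, $F/\kk$ has finitely many intermediate fields.
\end{proof}

\begin{lemma}[Flanders]\label{rank}
Let $S,T:M\to N$ be linear maps between finite-dimensional spaces over an
infinite field $\kk$. If $\rk(T+tS)\leq\rk(T)$ for all $t\in\kk$, then
$S(\ker T)\subseteq\im T$.
\end{lemma}

\begin{proof}
Let $Tv_1,\ldots,Tv_r$ be a basis of $\im T$. Suppose $Tv=0$ and
$Sv\notin\im T$. The vectors $(T+tS)v_1,\ldots,(T+tS)v_r,Sv$ are independent
for $t=0$, hence for some $t\neq0$, because their minors are polynomials in
$t$. As $Sv=(T+tS)(t^{-1}v)$, this gives $\rk(T+tS)>r$, a contradiction.
\end{proof}

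\section{Pl\"unnecke-type estimates}

The next statement is \cite[Theorem 3.3]{Le}. We use the minimal growth
argument of Petridis \cite{Pe}, written with the connectivity function of
Hamidoune and Tao (compare \cite[\S 5.2]{Le} and \cite{BL2}). This avoids the
choices of bases and complements made in \cite{Le}, but we claim no new idea
here.

\begin{theorem}
Let $A,B\subseteq K^*$ be finite and nonempty, with $ab=ba$ for all $a\in A$
and $b\in B$. If $\dk(AB)\leq\alpha\dk(A)$, there is a nonzero subspace $X$ of
$\spn{A}$ such that
\[
\dk(XB^n)\leq\alpha^n\dk(X)\qquad\text{for all }n\geq1.
\]
In particular, $\dk(B^n)\leq\alpha^n\dk(A)$.
\end{theorem}

\begin{proof}
For a finite-dimensional subspace $V$, put $c(V)=\dk(VB)-\alpha\dk(V)$. Then
$c(gV)=c(V)$ for $g\in K^*$. Grassmann's formula and the inclusion
$(V\cap V')B\subseteq\spn{VB}\cap\spn{V'B}$ give
$c(V+V')+c(V\cap V')\leq c(V)+c(V')$.

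Take a nonzero subspace $X\subseteq\spn{A}$ of least dimension with
$c(X)\leq0$. Every subspace $Y$ of $X$ satisfies $c(Y)\geq c(X)$, so
\[
c(V+gX)\leq c(V)+c(X)-c(g^{-1}V\cap X)\leq c(V).
\]
Starting from $V=\{0\}$, add in turn the spaces $gX$ with $g\in B^{n-1}$. We
get $c(\spn{B^{n-1}X})\leq0$. Since $X$ commutes with $B$, this reads
$\dk(XB^n)\leq\alpha\dk(XB^{n-1})$, and the first claim follows. For the
second, note that $XB^n\supseteq xB^n$ for any nonzero $x\in X$.
\end{proof}

\section{Kneser type theorems}

In the statements of this section, $\kk$ is infinite and the elements of $K$
algebraic over $\kk$ are separable.

\subsection{Two factors, the first commutative}

Theorem \ref{main} follows at once from the next result, since its hypothesis
on $\dk(AB)$ forces $\dk(H)>1$.

\begin{theorem}\label{two}
Let $A,B\subseteq K^*$ be finite and nonempty, with $A$ commutative, and put
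$H=\D(A)\cap H_l(\spn{AB})$. There exist $a\in\spn{A}$ and $b\in\spn{B}$ such
that
\[
\dk(AB)\geq\dk(Ab\cup aB)\geq\dk(A)+\dk(B)-\dk(H).
\]
\end{theorem}

\begin{proof}
Write $U=\spn{A}$, $W=\spn{B}$, $P=\spn{AB}$ and $L=\D(A)$. The linear maps
\[
T_{a,b}:U\times W\to P,\qquad T_{a,b}(x,y)=xb+ay,
\]
depend linearly on the pair $(a,b)\in U\times W$. Let $r$ be their maximal
rank.

\medskip\noindent\emph{Choice of $(a,b)$.}
For each finite extension $E$ of $\kk$ in $L$, consider the subspace
\[
U_E=\{u\in U\mid EuW\subseteq P\}.
\]
If $U_E=U$, then $EP\subseteq P$, that is, $E\subseteq H$. By Lemma
\ref{finite}, the $U_E$ with $E\not\subseteq H$, together with $\{0\}$, thus
form a finite family of proper subspaces of $U$. Choose $(a,b)$ with
$\rk(T_{a,b})=r$ and with $a$ in none of them. To do so, take an $r\times r$
minor of $T_{a,b}$ which is nonzero as a polynomial in $(a,b)$. For each
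subspace in the family, multiply it by a nonzero linear form in $a$ vanishing
on that subspace. As $\kk$ is infinite, the product is nonzero at some point.

\medskip\noindent\emph{The kernel.}
Put
\[
V=\im T_{a,b}=Ub+aW,\qquad Z=\{z\in L\mid za\in U,\ zb\in W\}.
\]
If $(x,y)\in\ker T_{a,b}$, then $z=a^{-1}x$ lies in the field $L$ and
$(x,y)=(za,-zb)$. Conversely, $(za)b-a(zb)=0$ for any $z\in Z$. Hence
$z\mapsto(za,-zb)$ is an isomorphism from $Z$ onto $\ker T_{a,b}$, and
\begin{equation}\label{count}
\dk(V)=\dk(U)+\dk(W)-\dk(Z).
\end{equation}

\medskip\noindent\emph{The inclusion $Z\subseteq H$.}
Let $z\in Z$, $x\in U$ and $y\in W$. Since $z$ commutes with $x$, we have
\begin{equation}\label{key}
z(xb+ay)=(za)y+(-x)(-zb)=T_{-x,y}(za,-zb).
\end{equation}
The maps $T_{a,b}+tT_{-x,y}=T_{a-tx,\,b+ty}$ have rank at most $r$. By Lemma
\ref{rank}, the right-hand side of (\ref{key}) therefore belongs to $V$. This
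says that $zV\subseteq V$. So $Z$ is contained in $E=L\cap H_l(V)$, which is a
finite extension of $\kk$ because $V\supseteq aW\neq\{0\}$. Now
$EaW\subseteq V\subseteq P$, so $a\in U_E$. By the choice of $a$, we must have
$E\subseteq H$. Thus $Z\subseteq H$, and (\ref{count}) proves the theorem.
\end{proof}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item The space $Z=a^{-1}U\cap Wb^{-1}$ is the intersection that occurs in the
Dyson transform. The proofs in \cite{HLX,Le} iterate the transform until a
stable subspace appears. Identity (\ref{key}) shows that, at a pair of maximal
rank, one is present from the start.

\item The bound for two translates is stronger than the bound for $AB$, and it
does require separability. Take $K=\mathbb{F}_2(t_1,t_2,t_3)$,
$\kk=\mathbb{F}_2(t_1^2,t_2^2,t_3^2)$ and $A=B=\{1,t_1,t_2,t_3\}$. Then
$\dk(AB)=7$, and $H=\kk$ because $\dk(H)$ divides both $7$ and $8$. If
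$a,b\in U$ are linearly dependent, $\dk(Ub+aU)\leq4$. If they are independent,
$Ub\cap aU$ contains $1$ and $ab\notin\kk$, since $a^2,b^2\in\kk^*$. In both
cases $\dk(Ub+aU)<7$. In particular, our argument does not recover the
inseparable case settled in \cite{BSZ}.
\end{enumerate}

\subsection{Products of several sets}

\begin{corollary}\label{many}
Let $A_1,\ldots,A_n\subseteq K^*$ be finite and nonempty, each of
$A_1,\ldots,A_{n-1}$ being commutative. Suppose that
\begin{equation}\label{small}
\dk(A_1\cdots A_n)<\sum_{i=1}^n\dk(A_i)-(n-1).
\end{equation}
\begin{enumerate}
\item For some $j<n$, the space $\spn{A_j\cdots A_n}$ is left periodic.
\item If $A_1\cup\cdots\cup A_{n-1}$ is commutative, then $\spn{A_1\cdots A_n}$
is left periodic.
\end{enumerate}
\end{corollary}

\begin{proof}
For $j<n$, put $H_j=\D(A_j)\cap H_l(\spn{A_j\cdots A_n})$. Theorem \ref{two}
gives
\[
\dk(A_j\cdots A_n)-\dk(A_{j+1}\cdots A_n)\geq\dk(A_j)-\dk(H_j).
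\]
Summing over $j$ and comparing with (\ref{small}), we find $j$ with
$H_j\neq\kk$. This proves 1. Under the hypothesis of 2, the elements of $H_j$
commute with those of $A_1,\ldots,A_{j-1}$, so they also stabilize
$\spn{A_1\cdots A_n}$.
\end{proof}

\noindent\textbf{Remark:}
In \cite[Theorem 5.1(2)]{Le}, periodicity of the whole product is asserted when
the sets $A_1,\ldots,A_{n-1}$ are commutative. If this means that all their
elements commute together, it is assertion 2 above. If it means only that each
set is commutative, it is false, as the following example shows.

Let $\mathbb{H}$ be the real quaternions, with basis $1,i,j,ij$, and let
$\mathbb{C}=\mathbb{R}+\mathbb{R}i$. Take $\kk=\mathbb{R}$ and
$K=\mathbb{H}\otimes_{\mathbb{R}}\mathbb{R}(t)$. This is a division ring, since
its norm form is a sum of four squares over $\mathbb{R}(t)$. With $u=1+j$,
consider the commutative sets
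\[
A_1=\{1,ut\},\qquad A_2=\cdots=A_7=\{1,i\},\qquad A_8=\{1,ut^2\}.
\]
Their product spans
\[
P=\mathbb{C}\oplus u\mathbb{C}\,t\oplus\mathbb{C}u\,t^2\oplus
u\mathbb{C}u\,t^3,
\]
which has dimension $8<16-7$. So (\ref{small}) holds. Suppose $hP\subseteq P$
or $Ph\subseteq P$. As $1\in P$, all powers of $h$ lie in $P$. Hence $h$ is a
constant polynomial in $t$, and $h=\lambda+\mu i$ with
$\lambda,\mu\in\mathbb{R}$. In the first case $hu\in u\mathbb{C}$, and in the
second $uh\in\mathbb{C}u$. But $u=1+j$, $iu=i+ij$ and $ui=i-ij$ are linearly
independent over $\mathbb{R}$, so $\mu=0$ in both cases. Thus $P$ is neither
left nor right periodic.

\end{document}
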